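\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent{\sl Proof.\ \ }}{\hfill$\Box$\medskip}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ex}[1]{\|#1\|}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\cnot}{\mathrm{CNOT}}
\newcommand{\NPPP}{\mbox{$\mathrm{NP}^{\mathrm{PP}}$}}
\newcommand{\NPNQP}{\mbox{$\mathrm{NP}^{\mathrm{NQP}}$}}
\newcommand{\CeP}{\mbox{$\mathrm{C_{=}P}$}}

\title{Redundancy in Quantum Circuits:\\ Exact Optimization is \NPPP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deciding whether a Clifford+$T$ circuit has an equivalent with at most $k$ $T$ gates is shown to be complete for $\NPNQP=\NPPP$. The same is proved for the total number of gates. Both results hold with or without ancillas.
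\end{abstract}

\section{Introduction}

The subject of this paper is the problem of deciding whether a quantum circuit over the Clifford+$T$ gates is larger than necessary. Formally, a circuit and a number $k$ are given, and the question is whether some circuit of cost at most $k$ computes exactly the same operator. We consider two costs. One is the number of $T$ gates, the usual measure in fault-tolerant computation. The other is the number of all gates. The analogous question about propositional formulae is $\Sigma^p_2$-complete \cite{umans,buch-umans,jaakkola}, and its restrictions to CNOT and Clifford circuits have recently been proved NP-complete \cite{acuaviva,keller,jorgensen}.

The obvious algorithm guesses a cheaper circuit and then checks it. Since exact equivalence of quantum circuits is coNQP-complete \cite{tanaka}, the problem is in \NPNQP. This bound is due to van de Wetering and Amy \cite{wet-amy}, who also proved NP-hardness. Kjelstr{\o}m, Pavlogiannis and van de Pol \cite{kpp-exact} proved coNQP-hardness, in a setting where equivalence is required on a given subspace. They later proved PP-hardness for the variant in which equivalence is only approximate \cite{kpp-approx}. To our knowledge, the gap between coNQP and \NPNQP\ has remained open.

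The reductions behind these lower bounds turn on whether a circuit is equivalent to one of cost zero. They capture the difficulty of checking a candidate, but not that of finding one. The latter requires an operator with exponentially many expensive candidates, together with a proof that no other circuit does better than they do.

We close the gap by showing that both problems are complete for \NPNQP, a class that coincides with \NPPP. In particular, they are hard under many-one reductions for PP and for every level of the polynomial hierarchy. Moreover, no polynomial-time algorithm solves them with an equivalence checker as an oracle, unless $\mathrm{P}^{\mathrm{NQP}}=\NPNQP$. Hardness holds for equivalence on the whole space without ancillas, and persists if any number of clean ancillas is allowed. It also holds if the optimum is only sought up to an additive error $|C|^{1-\epsilon}$, where $|C|$ is the size of the given circuit.

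The plan of the proof has a parallel in Liberatore's work on redundancy in default logic \cite{libe-redu,libe-raise}. He starts from a reduction that uses the matrix of a quantified formula verbatim, and raises it by one existential quantifier. Each new variable is represented by two new clauses, a gadget forbids an equivalent subtheory from keeping both, and fresh variables are used to make parts of a theory irredundant. Here the starting point is a circuit that is the identity exactly when a polynomial is balanced. Each existential variable is represented by two long chains of gates, which are made irredundant by fresh qubits. What a cheap circuit may choose is not whether to keep a chain, but \emph{when} to execute it. A gadget forbids executing both chains of a variable early, so that the late chains spell a truth assignment. If the polynomial is not balanced for this assignment, the circuit has to spend additional $T$ gates.

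The lower bound is based on two known ways of counting $T$ gates. The first is the growth of denominators \cite{mats-amano,kmm,gkmr}, which we measure in the Barnes--Wall lattice \cite{nrs,kalra}. The second is the loss of Pauli symmetries, known as stabilizer nullity \cite{beverland,jiang}. Each of them alone yields only a number. We use them together at every intermediate point of a circuit, and obtain constraints on the order in which the circuit does its work. The argument does not cover depth, the number of Hadamard gates alone, or circuits with measurements.

\section{Preliminaries}

Let $\omega=e^{i\pi/4}$. The gates are $T=\mathrm{diag}(1,\omega)$, $S=T^2$, their inverses, $H$, the Pauli gates $X,Y,Z$, and the two-qubit gates CNOT, CZ and SWAP. They can be applied to arbitrary qubits. All gates but $T$ and $T^{-1}$ are \emph{Clifford gates}. The \emph{$T$-count} of a circuit is the number of its gates $T$ and $T^{-1}$. The \emph{gate count} is the number of all its gates. For the gate count, the list of gates may be replaced by any sublist containing $H$, $T$ and CNOT without affecting the results. Products of operators are read from right to left.

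\begin{definition}[Implementation]
A circuit $C$ implements an operator $U$ with $N'$ ancillas if there is a scalar $\theta$ such that
$C(\psi\otimes\ket{0^{N'}})=\theta\,U\psi\otimes\ket{0^{N'}}$ for every vector $\psi$.
\end{definition}

\begin{definition}[Optimization problems]
An instance consists of a circuit computing an operator $U$, a number $k$, and a number $N'$ in unary. The $T$-count problem asks whether some circuit of $T$-count at most $k$ implements $U$ with $N'$ ancillas. The gate-count problem asks the same for the gate count.
\end{definition}

The following facts are standard. Conjugation by a Clifford circuit maps Pauli operators to Pauli operators. Any two anticommuting Hermitian Pauli operators can be mapped this way to $X$ and $Z$ on a chosen qubit. Every Clifford circuit on $N$ qubits is equivalent, up to a phase, to one with $O(N^2)$ gates \cite{aar-got}. A $Z$ gate or a swap controlled by a conjunction of $h$ literals can be computed exactly by $O(h+1)$ gates $H$, $T$ and CNOT, borrowing one further qubit that can be in any state and is left unchanged \cite{barenco}.

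A GapP function is the difference of two \#P functions. These functions are closed under subtraction, multiplication and exponential sums \cite{ffk}. The class \CeP\ consists of the zero sets of GapP functions. Equivalently, membership is expressed by a polynomial-time predicate being true on exactly half of the strings of a given polynomial length. The class NQP is the complement of \CeP\ \cite{fghp}. Tor\'an \cite{toran} proved that $\NPPP=\mathrm{NP}^{\mathrm{C_{=}P}}$, and that this class is obtained by applying a polynomially bounded existential quantifier to \CeP. It therefore equals \NPNQP. It contains the polynomial hierarchy \cite{toda}.

Let $f(x,z)$ be a polynomial over $\mathbb F_2$, with $x\in\{0,1\}^n$ and $z\in\{0,1\}^m$. Its \emph{bias} at $x$ is
\[
\beta(x)=2^{-m}\sum_z(-1)^{f(x,z)} .
\]
Our reduction is from the following problem. The passage from circuits to cubic polynomials is well known \cite{montanaro}.

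\begin{lemma}\label{source}
Deciding whether $\beta(x)=0$ for some $x$ is \NPPP-hard, even if $f$ has degree at most three and $|\beta(x)|\le 1/2$ for all $x$.
\end{lemma}

\begin{proof}
By Tor\'an's theorem, it is \NPPP-hard to decide, given a circuit of NAND gates with inputs $x$ and $z$, whether some $x$ makes it true for exactly half of the values of $z$. Introduce two variables $u_j,v_j$ for the $j$-th gate, and let $l_j,l'_j$ be the variables of its two inputs. With two more variables $z',z''$, define
\[
f=u_{\rm out}+\sum_j v_j(u_j+1+l_jl'_j)+z'z'' .
\]
The bias is taken over all variables except $x$. Summing over the $v_j$ cancels all terms but those in which every $u_j$ is the value of its gate. Hence $\beta(x)=0$ exactly when the circuit is balanced at $x$. The monomial $z'z''$ contributes a factor $1/2$ to the bias.
\end{proof}

\section{$T$-Count}

We first define a measure on vectors that each $T$ gate changes by at most one, and apply it to the chains of gates used in the reduction. We then give the reduction and analyze the order in which a cheap circuit can execute the chains.

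\subsection{Exponents}

All scalars are algebraic numbers, and vectors need not be normalized. Fix an extension $v$ of the $2$-adic valuation to the algebraic numbers, scaled so that $v(2)=4$. The \emph{exponent} of a scalar is $\ex\alpha=-v(\alpha)$, with $\ex0=-\infty$. Intuitively, it is the size of the denominator of $\alpha$. It satisfies $\ex{\alpha\alpha'}=\ex\alpha+\ex{\alpha'}$ and $\ex{\alpha+\alpha'}\le\max(\ex\alpha,\ex{\alpha'})$. The latter is an equality when the two exponents differ. We use the values
\[
\ex\omega=0,\qquad \ex{\sqrt2}=-2,\qquad \ex{1\pm\omega}=-1 .
\]
Only one prime of $\mathbb Q(\omega)$ lies above $2$. Consequently $\ex{\bar\alpha}=\ex\alpha$ for $\alpha\in\mathbb Q(\omega)$, and the elements of this field of modulus one have exponent zero.

\begin{definition}[Exponent of vectors and operators]
The exponent of a vector on $N$ qubits is the largest exponent of its coordinates in the basis $\{\ket0,\ket+\}^{\otimes N}$. The exponent of an operator is the largest exponent of the entries of its matrix in this basis.
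\end{definition}

The rule for sums extends to vectors and operators. Exponents add under tensor products and are not changed by permuting qubits. Moreover, $\ex{A\psi}\le\ex A+\ex\psi$, with equality for some basis vector $\psi$. Since $\ket1=\sqrt2\ket+-\ket0$, all computational basis states have exponent zero.

Displayed $2\times2$ matrices are in the basis $\ket0,\ket+$, while ``diag'' refers to the computational basis. Let $\delta=(1-\omega)/\sqrt2$, so that $\ex\delta=1$. Then
\[
H=\mat0110,\qquad T=\mat1\delta0\omega,\qquad X=\mat{-1}0{\sqrt2}1 .
\]
Given a target qubit, we write a vector as $\xi=\xi_0\otimes\ket0+\xi_+\otimes\ket+$, where $\xi_0$ and $\xi_+$ are vectors on the other qubits. A CNOT on this target acts as
\begin{equation}\label{cnot}
(\xi_0,\xi_+)\mapsto(Z\xi_0,\ \eta\,\xi_0+\xi_+),\qquad \eta=\sqrt2\,\ket1\bra1 ,
\end{equation}
where $Z$ and $\eta$ act on the control.

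\begin{lemma}\label{clifford}
Clifford circuits preserve the exponent of every vector. A gate $T$ or $T^{-1}$ changes it by at most one.
\end{lemma}

\begin{proof}
The matrices of $H$ and $S=\mat1{\delta(1+\omega)}0{\omega^2}$ have exponent zero, and so has $Z=S^2$. Since $\eta\ket0=0$ and $\eta\ket+=\ket1$, so have $\eta$ and CNOT. Every Clifford gate and its inverse are products of these gates, up to a power of $\omega$. Finally, $\ex T=\ex{T^{-1}}=1$.
\end{proof}

\subsection{Exponents vs.\ Pauli Operators}\label{time}

Let $C$ be a circuit of $T$-count $k$ that implements, with any number of ancillas, an operator $U$ computed by a Clifford+$T$ circuit. Since $T^{-1}=S^{-1}T$, we can write $C=C_kT_kC_{k-1}\cdots T_1C_0$, where each $C_t$ is a Clifford circuit and each $T_t$ is a $T$ gate. The part executed by \emph{time} $t$ is $E_t=C_tT_t\cdots T_1C_0$. For a vector $\psi$ on the qubits of $U$, define
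\[
\nu_t(\psi)=\ex{E_t(\psi\otimes\ket{0\cdots0})} .
\]
The scalar $\theta$ is in $\mathbb Q(\omega)$ and has modulus one. Therefore $\nu_0(\psi)=\ex\psi$ and $\nu_k(\psi)=\ex{U\psi}$.

Let $F$ be a set of qubits of $U$. For $a\in\mathbb F_2^F$, let $X^a$ be the operator that flips the qubits where $a$ is one. The next lemma follows these operators along the circuit.

\begin{lemma}\label{flag}
There are subspaces $\mathbb F_2^F=K_0\supseteq K_1\supseteq\dots\supseteq K_k$, each of codimension at most one in the previous one, such that the following hold for all $t'\le t$ and all $\psi$:
\begin{enumerate}
\item $|\nu_t(\psi)-\nu_{t'}(\psi)|\le t-t'$;
\item $\nu_t(X^a\psi)=\nu_t(\psi)$ for every $a\in K_t$;
\item if $K$ is a subspace of $K_{t'}$ and $X^a\psi=\psi$ for every $a\in K$, then
\[
\nu_t(\psi)\ge\nu_{t'}(\psi)+2\big(\dim K-\dim(K\cap K_t)\big)-(t-t') .
\]
\end{enumerate}
\end{lemma}

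\begin{proof}
We define $K_t$ inductively, so that $\sigma_t(a)=E_tX^aE_t^{-1}$ is a Pauli operator for every $a\in K_t$. This is true for $t=0$. Let $T_t$ act on qubit $j$, and let $K_t$ be the set of $a\in K_{t-1}$ such that $\sigma_{t-1}(a)$ commutes with $Z_j$. This is the kernel of a linear form on $K_{t-1}$. For these $a$, the operator $\sigma_{t-1}(a)$ commutes with $T_t$, and $\sigma_t(a)$ is therefore a Pauli operator.

The first two claims follow from Lemma~\ref{clifford}, the second because $E_tX^a=\sigma_t(a)E_t$.

For the third, suppose that $X^a\psi=\psi$ for some $a\in K_{t-1}\setminus K_t$. The vector $\phi=E_{t-1}(\psi\otimes\ket{0\cdots0})$ is fixed by $\sigma_{t-1}(a)$, which anticommutes with $Z_j$. Take a Clifford circuit $D$ that conjugates $\sigma_{t-1}(a)$ to $X_j$ and $Z_j$ to itself. Then $D$ commutes with $T_t$, and $D\phi=\ket+_j\otimes\phi'$ for some $\phi'$. As a result,
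\[
\nu_t(\psi)=\ex{T_tD\phi}=\ex{T\ket+}+\ex{\phi'}=1+\nu_{t-1}(\psi) .
\]
Between $t'$ and $t$, the exponent thus increases by one at every step where the intersection of $K$ with the current subspace loses a dimension. It decreases by at most one at every other step.
\end{proof}

We define
\[
r(t)=|F|-\dim K_t,\qquad c(t)=t-r(t) .
\]
Intuitively, $r(t)$ is the number of bits of $F$ that the circuit has read by time $t$, and $c(t)$ is the number of $T$ gates it has spent on other work. The function $c$ starts from zero and grows by zero or one at each step.

\subsection{Making Gates Irredundant}

A \emph{step} on a target qubit is either $HT$ or $HT\cdot\cnot$, where the control of the CNOT is some other qubit. A vector $\xi$ is \emph{rising} for this target if $\ex{\xi_0}<\ex{\xi_+}$. The following lemma shows that none of the $T$ gates in a sequence of steps can be saved.

\begin{lemma}\label{cone}
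Let $A$ be a product of $\ell$ steps on the same target.
\begin{enumerate}
\item If $\xi$ is rising, then $A\xi$ is rising and $\ex{A\xi}=\ex\xi+\ell$.
\item If $A\xi$ is not rising, then $\xi$ is not rising and $\ex\xi=\ex{A\xi}+\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{cnot}), a CNOT preserves both $\ex\xi$ and $\ex{\xi_0}$. It therefore preserves the property of being rising and its negation. It remains to consider a single $HT$, which maps $(\xi_0,\xi_+)$ to $(\xi'_0,\xi'_+)=(\omega\xi_+,\ \xi_0+\delta\xi_+)$. If $\xi$ is rising, then $\ex{\xi'_0}=\ex\xi$ and $\ex{\xi'_+}=\ex\xi+1$. If $\xi'$ is not rising, then $\xi_+=\xi'_0/\omega$ has exponent $\ex{\xi'}$, and $\xi_0=\xi'_+-\delta\xi'_0/\omega$ has exponent $\ex{\xi'}+1$.
\end{proof}

Fix a length $L\ge3$. The reduction uses two kinds of chains.

\begin{definition}[Chains]
The plain chain is the single-qubit operator $W=(HT)^L$. The marked chain $M$ acts on a target and on a block of $L$ further qubits. It is the product of $L$ steps $HT\cdot\cnot$, where the $l$-th step to be applied is controlled by the $l$-th qubit of the block.
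\end{definition}

When the block is in the basis state $a\in\{0,1\}^L$, the marked chain applies a single-qubit operator $M_a$ to the target, and $M_0=W$. Lemma~\ref{cone} implies $\ex W=\ex{W^{-1}}=L$. It also implies that $y=\delta^{-L}W^{-1}\ket0$ satisfies
\[
\ex y=0,\qquad \ex{Wy}=-L .
\]

The next lemma is about a plain chain followed by a marked chain. It will show that the second cannot be executed before the first.

\begin{lemma}\label{split}
The vector $\ket+^{\otimes L}\otimes y$ is a sum $\gamma+\varepsilon$ such that
\[
\ex\varepsilon\le-2L,\qquad \ex{MW\varepsilon}\le0,\qquad \ex{MW\gamma}\le-2L .
\]
\end{lemma}

\begin{proof}
Let $\xi=\ket+^{\otimes L}\otimes y$ and $A=MW$, a product of $2L$ steps. We have $\ex\xi=0$ and $\ex{A\xi}\le L-L=0$. By Lemma~\ref{cone}(1), the linear map $\chi\mapsto(A(\chi\otimes\ket+))_+$ on the vectors of the block increases every exponent by exactly $2L$. It is therefore injective, and hence surjective. Choose $\chi$ whose image is $(A\xi)_+$, and let $\varepsilon=\chi\otimes\ket+$. Then $\ex\varepsilon\le-2L$ and $\ex{A\varepsilon}\le0$.

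The vector $\gamma=\xi-\varepsilon$ has exponent zero, and $(A\gamma)_+=0$. Hence $A\gamma$ is not rising, and Lemma~\ref{cone}(2) gives $\ex{A\gamma}=-2L$.
\end{proof}

We now measure the effect of changing the bits of a block. Let $\Delta_a=M_aW^{-1}$. Let $\rho(a)$ be the number of positions of $a$ after its first one, with $\rho(0)=0$.

\begin{lemma}\label{delta}
For every $a\in\{0,1\}^L$, it holds $\ex{\Delta_a}=2\rho(a)$.
\end{lemma}

\begin{proof}
This is clear for $a=0$. Otherwise, the steps before the first one of $a$ cancel. This leaves $\Delta_a=A\,O\,(HT)^{-\rho(a)}$, where $A$ is a product of $\rho(a)$ factors $HT$ or $HTX$, and $O=HTXT^{-1}H$. The matrices are
\begin{align*}
HT&=\mat0\omega1\delta, & HTX&=\mat{\sqrt2\,\omega}\omega{-\omega}\delta,\\
O&=\mat\omega{\sqrt2\,\omega}{\delta(1+\omega^{-1})}{-\omega}, & (HT)^{-1}&=\mat{-\delta/\omega}1{1/\omega}0 .
\end{align*}
All entries have exponent at most zero, except for the lower right ones of $HT$ and $HTX$ and the upper left one of $(HT)^{-1}$, which have exponent one. The lower left entry of $O$ has exponent zero. When the product is expanded, no term exceeds exponent $2\rho(a)$, and exactly one term of the lower left entry attains it.
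\end{proof}

The last lemma of this section is about the opposite order: a marked chain, followed by a plain chain on another qubit. If the two qubits are coupled in between, however weakly in the physical sense, the effect of changing the block extends over the whole plain chain.

\begin{lemma}\label{coupled}
Let $\Lambda=\mathrm{diag}(1,1,1,\lambda)$, with $\lambda\ne0$ and $\ex{\lambda-1}\ge-4$. If $\rho(a)\ge2$, the operator
\[
B_a=(I\otimes W)\,\Lambda\,(\Delta_a\otimes I)\,\Lambda^{-1}(I\otimes W^{-1})
\]
has exponent at least $2\rho(a)+2L-14$.
\end{lemma}

\begin{proof}
Let $V$ be a single-qubit unitary with entries in $\mathbb Q(\omega)$ and $\ex V\ge3$. We claim that all four of its entries in the computational basis have exponent at least $\ex V-2$. The two change-of-basis matrices have exponents $2$ and $0$, so one entry $\alpha$ satisfies $\ex\alpha\ge\ex V-2>0$. If $\alpha'$ is in the same row or column, $\alpha\bar\alpha+\alpha'\bar\alpha'=1$ forces $\ex{\alpha'}=\ex\alpha$. Repeating this step reaches the fourth entry.

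The claim applies to $\Delta_a$, $W$ and $W^{-1}$. A direct calculation gives
\[
\bra{11}B_a\ket{00}=\bra1\Delta_a\ket0\,(\lambda-1)\,\bra1W\ket1\,\bra1W^{-1}\ket0 .
\]
This scalar has exponent at least $(2\rho(a)-2)-4+2(L-2)$. It also has exponent at most $\ex{B_a}+4$, because $\bra{11}$ only takes the values $0$ and $1/2$ on the basis $\{\ket0,\ket+\}^{\otimes2}$.
\end{proof}

\subsection{Testing a Single Assignment}

From now on, $f$ is a polynomial as in Lemma~\ref{source}, with $n\ge1$. This section gives the reduction that will be raised, and is the only place where $f$ enters the construction.

Some \emph{control qubits} hold the assignment $x$ and possibly other bits. Let $R$ be a register of $m$ qubits, and let $\ket u=\ket+^{\otimes m}$. Let $D$ multiply each basis state $\ket x\ket z_R$ by $(-1)^{f(x,z)}$. Let $\kappa$ be a conjunction of literals over the control qubits, and $[\kappa]$ the projector on the basis states satisfying it. For two further qubits $q$ and $p$, define
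\begin{align*}
G_1&=I-2\,[\kappa]\otimes\ket u\bra u_R\otimes\ket1\bra1_q ,\\
G_2&=D\,\big(I-2\,\ket u\bra u_R\otimes\ket1\bra1_p\big)\,D .
\end{align*}
The \emph{coupling} of $q$ and $p$ through $R$ under condition $\kappa$ is $(G_1G_2)^2$. The operator $D$ is a product of controlled $Z$ gates, one for each monomial of $f$. The two reflections are controlled $Z$ gates conjugated by $H$ and $X$ gates. A coupling therefore has a circuit of polynomial size that only borrows one qubit.

\begin{lemma}\label{test}
Let the control qubits be in a basis state in which the assignment is $x$. If $\kappa$ is false or $\beta(x)=0$, the coupling is the identity. Otherwise, there are a nonzero vector $\zeta$ on $R$ and a scalar $\lambda\ne0$, depending only on $f$ and $x$, such that $\ex{\lambda-1}\ge-4$ and the coupling maps $\zeta\otimes\xi$ to $\zeta\otimes\mathrm{diag}(1,1,1,\lambda)\,\xi$ for every vector $\xi$ on $q,p$.
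\end{lemma}

\begin{proof}
Both $G_1$ and $G_2$ are involutions. If $\kappa$ is false, or $q$ or $p$ is zero, one of them is the identity and so is $(G_1G_2)^2$. In the remaining case, they act on $R$ as the reflections along $\ket u$ and $D\ket u$. These are real unit vectors with inner product $\beta(x)=\cos\vartheta$, and they are not parallel. Hence $(G_1G_2)^2$ rotates their plane by $4\vartheta$ and fixes its orthogonal complement. If $\beta(x)=0$, this is the identity.

Let $\beta=\beta(x)\ne0$. Of the two eigenvalues $e^{\pm4i\vartheta}$, which are algebraic and inverse to each other, choose $\lambda$ with $\ex\lambda\ge0$. Let $\zeta$ be an eigenvector for it. We have
\[
(\lambda-1)^2/\lambda=2\cos4\vartheta-2=-16\beta^2(1-\beta^2) .
\]
This is a nonzero dyadic rational of absolute value at most $4$, so its exponent is at least $\ex4=-8$. Therefore $2\ex{\lambda-1}\ge\ex\lambda-8\ge-8$.
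\end{proof}

\subsection{Adding the Existential Quantifier}

The operator of the reduction acts on the following qubits:
\begin{itemize}
\item $2n$ control qubits, holding an assignment $x\in\{0,1\}^n$ and a selector $s\in\{0,1\}^n$;
\item registers $R_1,\dots,R_n$ of $m$ qubits each;
\item qubits $p_0,p_1,\dots,p_n$;
\item for each $i\in\{1,\dots,n\}$ and $e\in\{0,1\}$, a qubit $q_{i,e}$ and a \emph{block} $(i,e)$ of $L$ qubits.
\end{itemize}
We denote by $1_i$ the selector whose only one is in position $i$. The operator is
\[
U=P\;\Gamma\;Q\;P^{-1}\;\Sigma\;P ,
\]
where:
\begin{itemize}
\item $P$ applies the plain chain to each of $p_0,\dots,p_n$;
\item $Q$ applies, for each $(i,e)$, the marked chain with block $(i,e)$ to $q_{i,e}$;
\item $\Sigma$ swaps $p_0$ with $q_{i,0}$ and $p_1$ with $q_{i,1}$ if $s=1_i$, and is the identity for the selectors not of this form;
\item $\Gamma$ is the product, over all $(i,e)$, of the couplings of $q_{i,e}$ and $p_i$ through $R_i$ under the condition $s=0\wedge x_i=e$.
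\end{itemize}
A circuit for $U$ can be built in time polynomial in $L$ and the size of $f$. The qubit borrowed by the controlled gates is taken from a block. Since $U$ does not change the control qubits, it can be analyzed for each value of $x$ and $s$ separately. The operators $P$ and $Q$ commute, and therefore:
\[
U\ \text{ acts as }\
\begin{cases}
P\,\Gamma\,Q&\text{if } s=0,\\
Q\,\Sigma\,P&\text{if } s=1_i,\\
P\,Q&\text{otherwise.}
\end{cases}
\]

In all cases, $n+1$ plain chains and $2n$ marked chains are needed. The plain chains are interchangeable: the same gates can act on a different qubit for each value of $x$ and $s$, at the price of a few controlled swaps. A marked chain is instead tied to its block. The case $s=1_i$ requires a plain chain before each of the marked chains $(i,0)$ and $(i,1)$. The case $s=0$ requires a plain chain after each marked chain $(i,x_i)$, unless $\beta(x)=0$. A single order meets all these requirements if some bias is zero.

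\begin{lemma}\label{yes}
There is a number $\mu$, given by a fixed polynomial in the size of $f$ and independent of $L$, with the following property. If $\beta(\alpha)=0$ for some $\alpha$, then $U$ is computed exactly, without ancillas, by a circuit made of $n+1$ plain chains, $2n$ marked chains, and at most $\mu$ other gates $H$, $T$ and CNOT.
\end{lemma}

\begin{proof}
Call the blocks $(i,1-\alpha_i)$ \emph{early} and the blocks $(i,\alpha_i)$ \emph{late}. Define two distinct indexes $g$ and $h$, depending on the control qubits:
\begin{itemize}
\item if $s=0$, then $g=0$, and $h$ is the least $i$ such that $x_i\ne\alpha_i$, or $n$ if $x=\alpha$;
\item if $s=1_i$, then $g=1-\alpha_i$ and $h=\alpha_i$;
\item otherwise, $g=0$ and $h=1$.
\end{itemize}
The circuit has five stages.
\begin{enumerate}
\item Apply $W$ to $p_g$. Then, if $s=1_i$, swap $p_g$ and $q_{i,g}$.
\item Apply the marked chains of the early blocks. Then, if $s=0$, couple $q_{h,x_h}$ and $p_h$ through $R_h$.
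\item Apply $W$ to $p_h$. Then, if $s=1_i$, swap $p_h$ and $q_{i,h}$.
\item Apply the marked chains of the late blocks. Then, if $s=0$, couple $q_{j,x_j}$ and $p_j$ through $R_j$ for every $j\ne h$.
\item Apply $W$ to each $p_j$ with $j\notin\{g,h\}$.
\end{enumerate}

We compare this circuit with $U$, using that operators on disjoint qubits commute. If $s=1_i$, the block $(i,g)$ is early and $(i,h)$ is late. Each of the two swaps therefore comes after the plain chain and before the marked chain on its qubits, and the circuit acts as $Q\Sigma P$. If $s=0$ and $x\ne\alpha$, the block $(h,x_h)$ is early. Every coupling therefore comes after the marked chain and before the plain chain on its qubits, and the circuit acts as $P\Gamma Q$. If $s=0$ and $x=\alpha$, all couplings are the identity by Lemma~\ref{test}, and the circuit acts as $PQ=P\Gamma Q$. For the other selectors it acts as $PQ$.

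It remains to count the gates. For each $j$, the condition $s=0\wedge h=j$ is a conjunction of literals. The couplings of stages 2 and 4 are thus realized by $O(n^2)$ couplings with fixed qubits and conditions. Let $\Pi$ swap $p_1$ and $p_h$ if $s=0$ and $h\neq1$, and swap $p_0$ and $p_1$ if $s=1_i$ and $\alpha_i=0$. This is an involution made of $O(n)$ controlled swaps, and it moves $p_g$ to position $0$ and $p_h$ to position $1$. The plain chains of stages 1, 3 and 5 are realized by uncontrolled plain chains on $p_0$, on $p_1$, and on $p_2,\dots,p_n$, respectively, with $\Pi$ before and after each of the three. The number of gates outside the chains is polynomial and does not depend on $L$.
\end{proof}

\subsection{Reading Early vs.\ Reading Late}\label{lower}

We now show that every cheap circuit for $U$ has to follow an order of this kind. In this section, $L$ is a multiple of four with $L\ge40n^2$, and $C$ implements $U$ with any number of ancillas and has $T$-count
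\begin{equation}\label{budget}
k\le(3n+1)L+L/2 .
\end{equation}
We use the notation of Section~\ref{time}, where $F$ is the set of the $2nL$ qubits of the blocks. For $a\in\mathbb F_2^F$ and a block $j$, the part of $a$ in this block is $a_j$.

The first lemma tells that the bits not yet read can only have a limited effect.

\begin{lemma}\label{unread}
Let $\phi$ be a nonzero vector on the control qubits and the registers $R_i$. Suppose that
$U(\phi\otimes\ket b\otimes\xi)=\phi\otimes\ket b\otimes V_b\,\xi$
for every basis state $b$ of the blocks and every vector $\xi$ on the remaining qubits, where each $V_b$ is invertible. Then $\ex{V_aV_0^{-1}}\le2(k-t)$ for every $a\in K_t$.
\end{lemma}

\begin{proof}
By Lemma~\ref{flag}(2), the vectors $\phi\otimes\ket a\otimes\xi$ and $\phi\otimes\ket0\otimes\xi$ have the same value of $\nu_t$. By Lemma~\ref{flag}(1), their values of $\nu_k$ differ by at most $2(k-t)$. These values are $\ex\phi+\ex{V_a\xi}$ and $\ex\phi+\ex{V_0\xi}$. The claim follows by letting $V_0\xi$ range over the basis.
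\end{proof}

By the end of the circuit, almost all bits have been read and the other work has been done.

\begin{lemma}\label{end}
It holds $\dim K_k\le2n$ and $c(k)\ge2L$.
\end{lemma}

\begin{proof}
Let $\phi$ be a computational basis state with $s=1_1$. Then $V_aV_0^{-1}$ is the tensor product of the operators $\Delta_{a_j}$ and identities. If $a\in K_k$, Lemmas~\ref{unread} and~\ref{delta} give $\rho(a_j)=0$ for all $j$. Hence $a$ is zero except in the last position of each block, which proves the first claim.

Up to a permutation of qubits, $V_0$ is a tensor product of powers of $HT$, with $(3n+1)L$ steps in total. By Lemma~\ref{cone}(1), it increases the exponent of $\ket+\otimes\dots\otimes\ket+$ by $(3n+1)L$. Therefore $k\ge(3n+1)L$, and $c(k)\ge k-2nL\ge2L$.
\end{proof}

\begin{definition}[Read and pending blocks]
Let $d_j(t)$ be the dimension of the projection of $K_t$ on block $j$. The block is read at time $t$ if $d_j(t)\le L/4$, and is pending otherwise.
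\end{definition}

This definition does not mention $x$ or $s$. What the circuit has to do for one value of the control qubits therefore constrains it for all the others. The next lemma uses $s=1_i$: the two blocks of a variable cannot both be read before the work of two plain chains is done.

\begin{lemma}\label{notboth}
If the blocks $(i,0)$ and $(i,1)$ are both read at time $t$, then $c(t)\ge2L$.
\end{lemma}

\begin{proof}
Let $\psi$ be the following product vector. The control qubits and the registers are in a computational basis state with $s=1_i$. The qubits of all blocks are $\ket+$, the qubits $q_{j,e}$ are $\ket0$, and the qubits $p_0,\dots,p_n$ are $y$. This vector has exponent zero and is fixed by every $X^a$. Writing $r=r(t)$, Lemma~\ref{flag}(3) with $t'=0$ and $K=K_0$ gives
\begin{equation}\label{rise}
\nu_t(\psi)\ge2r-t .
\end{equation}

For $e\in\{0,1\}$, apply Lemma~\ref{split} to the block $(i,e)$ and the qubit $p_e$. This gives $\psi=\psi_1+\psi_2$, with
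\[
\psi_1=\varepsilon\otimes\varepsilon\otimes\chi,\qquad
\psi_2=(\gamma\otimes\gamma+\gamma\otimes\varepsilon+\varepsilon\otimes\gamma)\otimes\chi ,
\]
where $\chi$ is the part of $\psi$ on the other qubits. Up to a permutation of qubits, $U$ applies $MW$ to each of the first two factors. To $\chi$ it applies $2n-2$ marked chains, each adding at most $L$ to the exponent, and $n-1$ plain chains, each acting on $y$ and subtracting $L$. As a result,
\[
\nu_k(\psi_2)\le-2L+(2n-2)L-(n-1)L=(n-3)L .
\]

Let $K$ be the subspace of the vectors of $K_t$ that are zero on the blocks $(i,0)$ and $(i,1)$. Since these blocks are read, $\dim K\ge2nL-r-L/2$. The vector $\psi_2$ is fixed by $X^a$ for every $a\in K$. We apply Lemma~\ref{flag}(3) between the times $t$ and $k$, and then Lemma~\ref{end} and (\ref{budget}):
\begin{align*}
\nu_t(\psi_2)&\le(n-3)L-2(2nL-r-L/2-2n)+k-t\\
&=2r-t+k-(3n+2)L+4n\\
&\le2r-t-L/2+4n\ <\ 2r-t .
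\end{align*}
Since $\nu_t(\psi)\le\max(\nu_t(\psi_1),\nu_t(\psi_2))$, inequality (\ref{rise}) forces $\nu_t(\psi_1)\ge2r-t$. On the other hand, $\nu_0(\psi_1)\le-4L$ implies $\nu_t(\psi_1)\le t-4L$. Therefore $t-r\ge2L$.
\end{proof}

The following lemma uses $s=0$. If the bias of $x$ is not zero, one of the blocks selected by $x$ has to be read before the work of two plain chains is done.

\begin{lemma}\label{notnone}
If $\beta(x)\ne0$ and the blocks $(1,x_1),\dots,(n,x_n)$ are all pending at time $t$, then $c(t)<2L-1$.
\end{lemma}

\begin{proof}
Write $d_j=d_j(t)$ and $r=r(t)$. We first show that some $a\in K_t$ satisfies
\begin{equation}\label{generic}
\rho(a_j)\ge d_j-(n+1)\qquad\text{for every block } j .
\end{equation}
Choose $a$ uniformly in $K_t$, so that $a_j$ is uniform in a space of dimension $d_j$. The inequality for $j$ can only fail if $d_j>n+1$ and $a_j$ is zero outside the last $d_j-(n+1)$ positions. This has probability at most $2^{-(n+1)}$. There are $2n<2^{n+1}$ blocks, so the required $a$ exists.

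Since $\sum_jd_j\ge\dim K_t=2nL-r$, this vector satisfies
\[
\sum_j\rho(a_j)\ge2nL-r-2n(n+1) .
\]
For a pending block, (\ref{generic}) also gives $\rho(a_j)\ge L/4-(n+1)\ge2$.

Take $\zeta$ and $\lambda$ from Lemma~\ref{test}. Let $\phi$ have assignment $x$, selector $s=0$, and $\zeta$ in every register $R_i$. On this vector, $\Gamma$ applies $\mathrm{diag}(1,1,1,\lambda)$ to each pair $q_{i,x_i},p_i$, and the hypothesis of Lemma~\ref{unread} holds. The operator $V_aV_0^{-1}$ is the tensor product of:
\begin{itemize}
\item the operator $B_{a_j}$ of Lemma~\ref{coupled}, for each of the $n$ blocks $j=(i,x_i)$;
\item the operator $\Delta_{a_j}$, for each of the other $n$ blocks;
\item the identity on $p_0$.
\end{itemize}
By Lemmas~\ref{unread}, \ref{delta} and~\ref{coupled},
\[
k-t\ \ge\ \sum_j\rho(a_j)+n(L-7)\ \ge\ 3nL-r-2n^2-9n .
\]
By (\ref{budget}), it follows that $t-r\le3L/2+2n^2+9n$. This is less than $2L-1$ because $L\ge40n^2$.
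\end{proof}

The two lemmas together allow an assignment to be extracted from the circuit.

\begin{lemma}\label{no}
Let $L\ge40n^2$ be a multiple of four. If $U$ is implemented, with any number of ancillas, by a circuit of $T$-count at most $(3n+1)L+L/2$, then $\beta(x)=0$ for some $x$.
\end{lemma}

\begin{proof}
The function $c$ starts from zero, grows by at most one at each step, and reaches $2L$ by Lemma~\ref{end}. Hence $c(t)=2L-1$ for some $t$. By Lemma~\ref{notboth}, for every $i$ we can choose $x_i$ such that the block $(i,x_i)$ is pending at time $t$. By Lemma~\ref{notnone}, $\beta(x)=0$.
\end{proof}

\subsection{Complexity of $T$-Count}

The upper bound is known \cite{wet-amy}. We include its proof in order to cover ancillas.

\begin{theorem}\label{member}
The $T$-count and gate-count problems are in \NPPP.
\end{theorem}

\begin{proof}
We can assume that $k$ is less than the cost of the given circuit $C$. If a solution $C'$ exists, one of polynomial size exists: for the $T$-count, each of its at most $k+1$ Clifford parts can be shortened to quadratic size. We guess such a circuit.

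Extend $C$ by the identity on the ancillas. The entries of $C^{-1}C'$ in the computational basis have the form $(g_0+g_1\omega+g_2\omega^2+g_3\omega^3)/\sqrt2^{\,h}$, where $h$ is the number of $H$ gates and the $g_i$ are GapP functions of the circuits, the row and the column. The guess is correct if and only if, in the columns where the ancillas are zero, the off-diagonal entries vanish and the diagonal entries coincide. Since $1,\omega,\omega^2,\omega^3$ are linearly independent over $\mathbb Q$, this means that exponentially many GapP values are zero. Equivalently, the sum of their squares is zero, which is a \CeP\ condition.
\end{proof}

\begin{theorem}\label{tcount}
The $T$-count problem is \NPPP-complete under polynomial-time many-one reductions. Hardness holds without ancillas, and also if any number of ancillas is allowed.
\end{theorem}

\begin{proof}
Given $f$ as in Lemma~\ref{source}, let $L=4\max(10n^2,\mu)$, where $\mu$ is the number in Lemma~\ref{yes}. Output a circuit for $U$ and the bound $k=(3n+1)L+L/4$. If some bias is zero, Lemma~\ref{yes} provides a circuit without ancillas of $T$-count at most $(3n+1)L+\mu\le k$. Otherwise, by Lemma~\ref{no}, every implementation of $U$ has $T$-count greater than $k+L/4$, whatever the number of ancillas. Membership is Theorem~\ref{member}.
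\end{proof}

\section{Gate Count}

A circuit with more $T$ gates might still have fewer gates in total. We show that this does not happen for $U$: the chains are also irredundant with respect to the other gates they contain.

\subsection{Hadamard and Two-Qubit Gates}

A slightly different basis gives an exponent that only $H$ can change.

\begin{lemma}\label{hadamard}
Every implementation of $U$ contains at least $(3n+1)L$ gates $H$.
\end{lemma}

\begin{proof}
Let $\tau=1-\omega$. Define $\ex\cdot'$ like the exponent, but in the basis $\{\ket0,\tau\ket+\}^{\otimes N}$. Computational basis states still have exponent zero. In the new basis, the matrices of $T$, $X$ and $H$ are
\[
\mat1{\tau\delta}0\omega,\qquad \mat{-1}0{\sqrt2/\tau}1,\qquad \mat0\tau{1/\tau}0 .
\]
The first two have exponent zero and the third has exponent one. The CNOT acts as in (\ref{cnot}) with $\eta/\tau$ in place of $\eta$. This operator maps $\ket0$ to zero and $\tau\ket+$ to $\ket1$, so the CNOT has exponent zero as well. Up to a power of $\omega$, every gate other than $H$ is a product of $T$, $X$ and CNOT. Therefore, only $H$ gates can increase $\ex\cdot'$, each by at most one.

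Consider the input used in Lemma~\ref{end}: the selector is $1_1$, the qubits $p_j$ and $q_{j,e}$ are $\ket+$, and all other qubits, including the ancillas, are $\ket0$. By Lemma~\ref{cone}(1), each qubit $p_j$ and $q_{j,e}$ is in a rising state both before and after $U$. For a rising vector on one qubit, $\ex\xi'=\ex\xi+1$. Hence $U$ increases $\ex\cdot'$ on this input by as much as it increases $\ex\cdot$, that is, by $(3n+1)L$. The scalar $\theta$ has exponent zero and does not affect this.
\end{proof}

\begin{lemma}\label{twoqubit}
Every implementation of $U$ contains at least $2nL$ two-qubit gates.
\end{lemma}

\begin{proof}
Consider the graph whose vertices are the qubits and whose edges are the two-qubit gates. Suppose that the component of a block qubit only contains block qubits and ancillas. The circuit is then the tensor product of a circuit on this component and a circuit on the rest. On basis states of the blocks, flipping this qubit can only change the output on the qubits $p_j$ and $q_{j,e}$ by a scalar.

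This is false for $s=1_1$. If $a$ has a single one, in block $j$, then $V_aV_0^{-1}$ applies $\Delta_{a_j}$ to one qubit. This operator is conjugate to $X$, and is therefore not a scalar.

Every block qubit is thus connected to a qubit of $U$ outside the blocks. Merging all the latter into one vertex produces a component with at least $2nL+1$ vertices, which has at least $2nL$ edges.
\end{proof}

\subsection{Complexity of Gate Count}

\begin{theorem}\label{gcount}
The gate-count problem is \NPPP-complete under polynomial-time many-one reductions. Hardness holds without ancillas, and also if any number of ancillas is allowed.
\end{theorem}

\begin{proof}
Use the operator and the length $L$ of Theorem~\ref{tcount}, with the bound $k=(8n+2)L+L/4$. A plain chain has $2L$ gates and a marked chain has $3L$. If some bias is zero, the circuit of Lemma~\ref{yes} has at most $2(n+1)L+6nL+\mu\le k$ gates, all among $H$, $T$ and CNOT.

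Otherwise, Lemmas~\ref{no}, \ref{hadamard} and~\ref{twoqubit} apply to every implementation of $U$. They count disjoint sets of gates, so the gate count is greater than
\[
(3n+1)L+L/2+(3n+1)L+2nL=k+L/4 .
\]
Membership is Theorem~\ref{member}.
\end{proof}

In both reductions, the two cases are separated by $L/4$, and $L$ can be replaced by any larger multiple of four. The circuit for $U$ has $O(nL)$ gates plus a number that does not depend on $L$. Taking $L$ to be a sufficiently large polynomial in the size of $f$ gives the following consequence.

\begin{corollary}
For every $\epsilon>0$, it is \NPPP-hard to approximate the minimum $T$-count or the minimum gate count of the operator of a given circuit $C$ within an additive error of $|C|^{1-\epsilon}$, where $|C|$ is the number of gates of $C$.
\end{corollary}

\end{document}
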